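\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof}\ }{$\Box$\bigskip}
\numberwithin{equation}{section}

\newcommand{\E}{\mathrm{E}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{Sharp adaptation and honest credible sets in Bayesian recovery of the initial condition for the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The initial state of the heat equation is to be inferred from a later state, observed in white noise of variance $1/n$. We construct priors whose posteriors satisfy an oracle inequality with leading constant one. Without knowledge of the smoothness they attain the exact minimax constant on every Sobolev ball, and on supersmooth classes they lose only a factor $A\log\log n$ in the sample size. We show that the best possible value is $A=1$ among all procedures, but $A=3$ among priors that do not depend on $n$. For Gaussian priors with an estimated scale we locate the point at which the coverage of credible balls jumps from zero to one. This yields credible balls that are honest on all bounded polished tail classes and adapt to every Sobolev regularity, up to an arbitrarily slowly growing factor that no method can avoid. It answers a question of Knapik, van der Vaart and van Zanten.
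\end{abstract}

\section{Introduction}

Heat conduction erases detail. After any positive time only a few low frequencies of the initial temperature can be told apart from measurement noise. A method for reconstructing that temperature must decide which frequencies to trust, and a method for quantifying its error must also judge how much is hidden in the others. Both decisions depend on the smoothness of the initial state, which is seldom known.

We ask how well a posterior distribution can make these decisions by itself. Let $u$ solve $\partial_tu=\partial_x^2u$ on $[0,1]\times[0,T]$, with zero boundary values and $u(\cdot,0)=\mu$. In the basis $e_i(x)=\sqrt2\sin(i\pi x)$ the map $K:\mu\mapsto u(\cdot,T)$ is diagonal, with eigenvalues $\kappa_i=e^{-pi^2}$, where $p=\pi^2T$. An observation of $K\mu$ in white noise amounts to $Y_i=\kappa_i\mu_i+n^{-1/2}Z_i$, for independent standard normal $Z_1,Z_2,\ldots$, or equivalently to
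\begin{equation}\label{Model}
X_i:=Y_i/\kappa_i=\mu_i+\sigma_iZ_i,\qquad \sigma_i=n^{-1/2}e^{pi^2}.
\end{equation}

\citet{KVZ} studied the priors $\bigotimes_iN(0,\lambda_i)$ in this model. By their Theorem 2.1, the choice $\lambda_i=e^{-\alpha i^2}$ gives contraction at the minimax rate $(\log n)^{-\beta/2}$ for every Sobolev regularity $\beta$. By their Theorem 2.2, its credible balls typically have coverage zero. Priors slightly rougher than the truth do cover, and the authors posed the problem of achieving this without knowing $\beta$. The contraction theorem has since been extended to other exponentially decaying spectra \citep{ASZ}, to non-conjugate priors \citep{Ray}, to truncated priors \citep{KS} and to discrete observations \citep{GVY}. These results give rates and leave the constants unspecified. Adaptive credible sets with guaranteed coverage were obtained by \citet{SVZ15} and \citet{Belitser}, in both cases for polynomially decaying $\kappa_i$.

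In the frequentist literature, exact minimax constants for the heat equation go back to \citet{GK}. When the parameter and the spectrum both decay exponentially, adaptation in mean square costs a factor $\log n$ in the sample size \citep{Tsybakov,CGLT}. For adaptive signal detection, \citet{ISS} found a cost of order $\log\log n$.

Our first result is an oracle bound for the posterior, valid at every parameter. It gives the exact minimax constant on Sobolev balls and also covers supersmooth parameters. For these we determine the cost of adaptation for posterior contraction, including its constant. It is $\log\log n$ for arbitrary procedures and $3\log\log n$ for priors that are fixed before $n$ is known. Thus no fixed prior is exactly adaptive. To our knowledge these constants, and the gap between them, are new. Our second result solves the coverage problem of \citet{KVZ} by an empirical Bayes method. It also characterizes the parameter sets on which any confidence set of adaptive size can be honest.

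Several ingredients are borrowed. The benchmark in the oracle bound is of the type introduced by \citet{DJ}. Spike-and-slab priors were used for adaptation by \citet{JS} and \citet{HRS}, and our proof uses a version of the bounded shrinkage property from the first of these papers. Our slabs are modelled on the mixing densities used by \citet{Robbins} for iterated logarithm bounds. Estimating the scale of a Gaussian prior by marginal likelihood follows \citet{SVZ13} and \citet{SV}, and the polished tail condition is due to \citet{SVZ15}.

Sec.~2 treats the full parameter and Sec.~3 linear functionals. Sec.~4 works out an example. The proofs are in Sec.~5, and three elementary lemmas are collected in Sec.~6.

\subsection{Notation}

We write $\|\cdot\|$ for the $\ell^2$-norm, $B(r)$ for the closed ball of radius $r$ around $0$, and $\|\mu\|_\beta^2=\sum_ii^{2\beta}\mu_i^2$. For $\beta,b,R>0$ let
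\[
S^\beta(R)=\{\mu:\|\mu\|_\beta\le R\},\qquad G^b(R)=\Bigl\{\mu:\sum_ie^{2bi^2}\mu_i^2\le R^2\Bigr\}.
\]
The supersmooth class $G^b(R)$ is the image of $B(R)$ under the heat flow over time $b/\pi^2$.

Put $\ell_n=\log\log n$. Let $m=m_n$ be the integer in $(N-1/2,N+1/2]$, where $N=\sqrt{\log n/(2p)}$. Since $\sigma_i=e^{p(i^2-N^2)}$, for every fixed $r$ and large $n$,
\begin{equation}\label{Cut}
\sum_{i<m}i^r\sigma_i+\sum_{i>m}i^r\sigma_i^{-1}\le e^{-3pm/4}.
\end{equation}
The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds up to constants that do not depend on $n$, $i$ or $\mu_0$, and $\sim$ means that the ratio tends to one. Inequalities in the proofs are meant for large $n$.

\section{Recovering the full parameter}

A \emph{procedure} is a sequence of Markov kernels $\Pi_n(\cdot\mid Y)$ from the data to $\ell^2$. Posteriors, empirical Bayes posteriors and point estimators are all procedures. We say that a procedure \emph{contracts within radius $\eps_n$ over $\Theta$} if, for every $\delta>0$,
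\[
\sup_{\mu_0\in\Theta}\E_{\mu_0}\Pi_n\bigl(\mu:\|\mu-\mu_0\|>(1+\delta)\eps_n\mid Y\bigr)\to0.
\]
The radius may depend on $\mu_0$. The usual definition of a contraction rate has an arbitrary $M_n\to\infty$ in place of $1+\delta$.

Consider spike-and-slab priors
\begin{equation}\label{Prior}
\Pi=\bigotimes_{i=1}^\infty\frac{\delta_0(dy)+g_i(y)\,dy}{1+\int g_i},
\end{equation}
where $\delta_0$ is the Dirac measure at $0$, with one of the two choices
\begin{align}
g_i(y)&=\frac1{|y|\,\psi\bigl(i^2+\bigl|\log|y|\bigr|\bigr)},\qquad\psi(s)=s^{3/2}\log^2(1+s),\label{Fixed}\\
g_i(y)&=\frac{\exp(-\ell_n/2-\ell_n^{3/4})}{|y|}\,1\{\sigma_i\le|y|\le n\sigma_i,\ i\le m\}.\label{Moving}
\end{align}
The first depends on neither $n$ nor $T$. It satisfies $\int g_i=4\int_{i^2}^\infty ds/\psi(s)\le8/(i\log^2(1+i^2))$, which is summable. So under both priors only finitely many coordinates are nonzero.

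\begin{theorem}\label{Upper}
Let $A=3$ for the prior \eqref{Fixed} and $A=1$ for the prior \eqref{Moving}. For every $R>0$ the posterior contracts over $B(R)$ within radius
\begin{equation}\label{Oracle}
\eps_n(\mu_0)=\Bigl(\sum_{i=1}^\infty\mu_{0,i}^2\wedge(A\ell_n\sigma_i^2)\Bigr)^{1/2}.
\end{equation}
In particular:
\begin{itemize}
\item[(i)] If $a_i>0$ is nondecreasing and $a_{i+1}/a_i\to1$, then it contracts over $\{\mu:\sum_ia_i^2\mu_i^2\le R^2\}$ within radius $R/a_m$. Over $S^\beta(R)$ the radius is $R(\log n/(2p))^{-\beta/2}$.
\item[(ii)] For every $b>0$ it contracts over $G^b(R)$ within radius
\[
\varphi_n(b,A)=R\Bigl(\frac{A\log\log n}{R^2n}\Bigr)^{b/(2b+2p)}.
\]
\end{itemize}
\end{theorem}

Assertion (i) sharpens the adaptive rate of \citet{KVZ} to an exact constant, the one that spectral cut-off attains for point estimation. Assertion (ii) is beyond their priors. The posterior spread for $\lambda_i=e^{-\alpha i^2}$ is of order $n^{-\alpha/(2\alpha+4p)}$, which is too large by a power of $n$ as soon as $b>\alpha/2$. For a finite sine series, \eqref{Oracle} gives the rate $\sqrt{\ell_n/n}$, where the bound of \citet{Ray} for sieve priors has the form $n^{-1/2}\exp(c(\log n)^{2/3})$.

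If $b$ is known, then spectral cut-off attains $n^{-b/(2b+2p)}$ over $G^b(R)$. The next theorem shows that for unknown $b$ the iterated logarithm is necessary, and that both values of $A$ are best possible. We call $\eps_n$ a \emph{lower bound over $\Theta$} for a procedure if, for every $\delta\in(0,1)$,
\begin{equation}\label{LB}
\liminf_{n\to\infty}\inf_{\mu_0\in\Theta}\E_{\mu_0}\Pi_n\bigl(\mu:\|\mu-\mu_0\|\le(1-\delta)\eps_n\mid Y\bigr)=0.
\end{equation}

\begin{theorem}\label{Lower}
Fix $R>0$.
\begin{itemize}
\item[(i)] For every procedure, $R/a_m$ is a lower bound over the ellipsoid in Theorem~\ref{Upper}(i).
\item[(ii)] For every procedure, $\varphi_n(b,1)$ is a lower bound over $G^b(R)$ for Lebesgue almost every $b>0$.
\item[(iii)] Let $\Pi$ be any prior on $\ell^2$ that does not depend on $n$, and whose posterior satisfies
\begin{equation}\label{AtZero}
\E_0\Pi_n\bigl(B(n^{-1/2+\omega})\mid Y\bigr)\to1\qquad\text{for every }\omega>0.
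\end{equation}
Then $\varphi_n(b,3)$ is a lower bound over $G^b(R)$ for this posterior, for almost every $b>0$.
\end{itemize}
\end{theorem}

Since $0\in G^b(R)$, condition \eqref{AtZero} holds for any posterior that attains the rates in Theorem~\ref{Upper}(ii) for all $b$, even up to factors $n^{o(1)}$. Hence no fixed prior, of product form or not, satisfies that assertion with $A<3$. The two constants count hypotheses. At one sample size there are about $(\log n)^{1/2}$ frequencies at which a barely detectable signal may sit. A fixed prior must also provide for about $\log n$ orders of magnitude at each frequency, which makes $(\log n)^{3/2}$ possibilities. Note that \eqref{LB} concerns a subsequence of sample sizes. Because frequencies are discrete, the supremum of \eqref{Oracle} over $G^b(R)$ is smaller than $\varphi_n(b,A)$ at other sample sizes. Note also that contraction is a statement in probability, so there is no conflict with the factor $\log n$ for mean square error.

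We turn to credible sets, and return to Gaussian priors. Let $\alpha:[1,\infty)\to(0,\infty)$ be nondecreasing, with $\alpha(x)=O(\log x)$ as $x\to\infty$. Set
\[
w_i=\exp\Bigl(-\int_1^i\frac{1+2\alpha(x)}x\,dx\Bigr),\qquad c_i(t)=\frac{tw_i}{tw_i+\sigma_i^2}.
\]
A constant $\alpha$ gives the polynomial variances $w_i=i^{-1-2\alpha}$ of \citet{KVZ}. Let $\hat t$ be the smallest maximizer over $t>0$ of
\[
\cM(t)=-\frac1t+\sum_{i=1}^\infty\Bigl(c_i(t)\frac{X_i^2}{\sigma_i^2}+\log\bigl(1-c_i(t)\bigr)\Bigr),
\]
and let $\hat t=1$ if there is none. The series is twice the log marginal likelihood for the prior variances $tw_i$, and the term $-1/t$ keeps the scale from collapsing. For deterministic $1\le\tau_n\le\log n$ we use the posterior for the variances $\lambda_i=\tilde tw_i$, where $\tilde t=\tau_n^2\hat t$:
\begin{equation}\label{EB}
\Pi_n(\cdot\mid Y)=\bigotimes_{i=1}^\infty N\bigl(c_i(\tilde t)X_i,\ c_i(\tilde t)\sigma_i^2\bigr).
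\end{equation}
Denote its mean by $\hat\mu$. For fixed $\gamma\in(0,1)$, the \emph{credible ball} is the ball $\hat\mu+B(r_{n,\gamma})$ of posterior mass $1-\gamma$. Its \emph{coverage} is the $\p_{\mu_0}$-probability that it contains $\mu_0$. Its behaviour is governed by
\[
\cH_k^2=w_k\Bigl(1+\sum_{i\le k}\frac{\mu_{0,i}^2}{w_i}\Bigr),\qquad\cT_k^2=\sum_{i>k}\mu_{0,i}^2,\qquad\Gamma_n^2=\frac{\tau_n^2}{mw_m}\sum_{i>m}w_i.
\]
The first two measure the head and the tail of $\mu_0$. By Lemma~\ref{Weights}, $\tau_n^2/\alpha(2m)\lesssim\Gamma_n^2\le\tau_n^2/(2\alpha(m))$.

\begin{theorem}\label{Cover}
For the posterior \eqref{EB}, $R>0$ and $\delta\in(0,1)$, the following hold uniformly in $\mu_0\in B(R)$.
\begin{itemize}
\item[(i)] The posterior contracts within radius $\eps_n=(1\vee\Gamma_n)(\cH_m^2+\cT_m^2)^{1/2}$, and with probability tending to one the credible ball lies in $\mu_0+B(2\eps_n)$. If $\beta<1/2+\sup_x\alpha(x)$, then $\eps_n\le(1+o(1))(1\vee\Gamma_n)Rm^{-\beta}$ on $S^\beta(R)$.
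\item[(ii)] The coverage tends to $1$ over all $\mu_0$ with $\cT_{m-1}\le(1-\delta)\Gamma_n\cH_{m-1}$.
\item[(iii)] The coverage tends to $0$ over all $\mu_0$ with $\cT_m\ge(1+\delta)\Gamma_n\cH_m$.
\end{itemize}
\end{theorem}

Following \citet{SVZ15}, for constants $L_0$, $N_0$ and $\rho\ge2$ the \emph{polished tail class} consists of all $\mu$ with
\[
\sum_{i\ge j}\mu_i^2\le L_0\sum_{j\le i\le\rho j}\mu_i^2\qquad\text{for all }j\ge N_0.
\]
A \emph{bounded polished tail class} is the intersection of such a class with some $B(R)$. Given any sequence $M_n\to\infty$, put
\begin{equation}\label{Choice}
\tau_n=1\vee\bigl(\sqrt{M_n}\wedge(\log n)^{1/4}\bigr),\qquad\alpha(x)=1+\Bigl(\log x\wedge\inf_{n:\,2m_n\ge x}\sqrt{\log\tau_n}\Bigr).
\end{equation}

\begin{corollary}\label{Auto}
With the choice \eqref{Choice}, the coverage of the credible ball tends to $1$ uniformly on every bounded polished tail class. For all $\beta,R>0$ the posterior contracts within radius $M_n(\log n)^{-\beta/2}$ over $S^\beta(R)$, and $r_{n,\gamma}\le M_n(\log n)^{-\beta/2}$ with probability tending to one, uniformly over $S^\beta(R)$.
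\end{corollary}

This is the automatic slight undersmoothing that \citet{KVZ} asked for. The method uses none of $\beta,R,L_0,N_0,\rho$, and needs no upper bound on $\beta$.

The last theorem of this section compares these balls with arbitrary confidence sets $C_n=C_n(Y)$. We call $C_n$ \emph{honest on $\Theta$} already if $\liminf_n\inf_{\mu_0\in\Theta}\p_{\mu_0}(\mu_0\in C_n)>0$. We say that it has \emph{size $\eps_n$ over $\Theta$} if $\inf_{\mu_0\in\Theta}\p_{\mu_0}(C_n\subset\mu_0+B(\eps_n))\to1$. These events are assumed measurable.

\begin{theorem}\label{Converse}
\begin{itemize}
\item[(i)] Let $C_n$ be honest on every bounded polished tail class, and let $\eps_n$ be a numerical sequence. If $C_n$ has size $\eps_n$ over $S^\beta(R)$, then $\eps_n(\log n)^{\beta/2}\to\infty$. If it has size $\eps_n$ over $G^b(R)$, then $\eps_nn^\delta\to\infty$ for every $\delta>0$.
\item[(ii)] Let $\alpha$ be constant, $\beta=\alpha+1/2$ and $\Theta\subset B(R)$. The following are equivalent.
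\begin{itemize}
\item[(a)] Some $C_n$ is honest on $\Theta$ and has size $M(1+\|\mu_0\|_\beta)(\log n)^{-\beta/2}$ over $B(R)$, for a constant $M$.
\item[(b)] $\sup_{\mu_0\in\Theta}\sup_k\cT_k/\cH_k<\infty$.
\item[(c)] For every sufficiently large constant $\tau_n\equiv\tau$, the coverage of the credible ball tends to $1$ uniformly on $\Theta$.
\end{itemize}
\end{itemize}
\end{theorem}

By (i) the factor $M_n$ in Corollary~\ref{Auto} cannot be replaced by a constant. Moreover, honesty on all polished tail classes excludes sets as small as the radii of Theorem~\ref{Upper}(ii), which is why we use different priors for the two goals. By (ii), wherever any set of adaptive size is honest, so is the empirical Bayes ball with a large enough constant $\tau$.

\section{Recovering linear functionals of the parameter}

Let $L\mu=\sum_il_i\mu_i$. Contraction of its marginal posterior is defined as before, with $|L\mu-L\mu_0|$ in place of $\|\mu-\mu_0\|$. For explicit rates we assume that
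\begin{equation}\label{Rep}
l_i^2+l_{i+1}^2\asymp i^{-1-2q}.
\end{equation}
Evaluation at $x\in(0,1)$ satisfies this with $q=-1/2$, because $e_i(x)^2+e_{i+1}(x)^2\ge2-2|\cos\pi x|$.

\begin{theorem}\label{LinRate}
For the priors of Theorem~\ref{Upper}, the marginal posterior of $L\mu$ contracts over $\{\mu_0\in B(R):\sum_i|l_i\mu_{0,i}|<\infty\}$ within radius $\sum_i|l_i|(|\mu_{0,i}|\wedge\sqrt{A\ell_n}\,\sigma_i)$. If \eqref{Rep} holds with $q>-\beta$, then it contracts over $S^\beta(R)$ within radius
\[
\eps_n=R\Bigl(\sum_{i>m}l_i^2i^{-2\beta}\Bigr)^{1/2}\asymp(\log n)^{-(\beta+q)/2},
\]
and no procedure does so within radius $(1-\delta)\eps_n$, for any $\delta\in(0,1)$.
\end{theorem}

Under \eqref{EB} the marginal posterior is a normal law $N(L\hat\mu,s_n^2)$. The \emph{credible interval} is its central interval of mass $1-\gamma$.

\begin{theorem}\label{LinCover}
Assume \eqref{Rep}. Take $\alpha$ and $\tau_n$ from \eqref{Choice}, and use \eqref{EB} with $\tilde t=m\tau_n^2\hat t$.
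\begin{itemize}
\item[(i)] For every $\beta>0\vee(-q)$ we have $s_n\le M_n(\log n)^{-(\beta+q)/2}$ with probability tending to one, uniformly over $S^\beta(R)$.
\item[(ii)] Let $r\ge0$ and $r>-q$. The coverage of the credible interval tends to $1$, uniformly over all $\mu_0$ for which $(i^r\mu_{0,i})$ lies in a given bounded polished tail class.
\end{itemize}
\end{theorem}

The extra factor $m$ in the scale makes up for the loss of half a derivative that \citet{KVZ} observed for functionals.

\section{Example}

The simulations of \citet{KVZ} use $\mu_{0,i}=8\sqrt2(13+11(-1)^i)/(\pi i)^3$, and show that the polynomial prior with $\alpha=3$ and a fixed scale is overconfident. For this $\mu_0$ the effect of estimating the scale can be computed exactly.

Let $\alpha>2$ and $\tau_n\equiv\tau$ be constant, and let $C$ be the average of the two values of $i^6\mu_{0,i}^2$. Then
\[
\cT_k^2\sim\frac{C}{5}k^{-5},\qquad\cH_k^2\sim\frac{C}{2\alpha-4}k^{-5},\qquad\Gamma_n^2\to\frac{\tau^2}{2\alpha}.
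\]
By Theorem~\ref{Cover} the coverage tends to $1$ if $\tau^2>4\alpha(\alpha-2)/5$, and to $0$ if $\tau^2<4\alpha(\alpha-2)/5$. For $\alpha=3$ the critical value is $\tau^2=12/5$. By \eqref{Radius} and \eqref{Error} below, $r_{n,\gamma}/\|\hat\mu-\mu_0\|$ then tends to $\tau\sqrt{5/12}$ in probability. Just above the critical value, the ball covers the truth with a radius barely larger than the actual error.

\section{Proofs}

We use the event $\Omega_n=\{Z_i^2\le6\log(i\vee m)\text{ for all }i\}$. Its complement has probability at most $\sum_i(i\vee m)^{-3}\to0$. On $\Omega_n$ we have $|Z_i|\le2\sqrt{\ell_n}$ for $i\le m$.

\subsection{Proof of Theorem~\ref{Upper}}

Let $d_i=|\mu_{0,i}|\wedge\sqrt{A\ell_n}\,\sigma_i$. Draw $Y$ from $\p_{\mu_0}$ and then $\mu$ from the posterior. We shall find events $E_n$ with $\p(E_n)\to1$ and numbers $\eta_n\to0$, both uniformly in $\mu_0\in B(R)$, such that
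\begin{equation}\label{Excess}
\E\bigl[(|\mu_i-\mu_{0,i}|-d_i)_+^2\,1_{E_n}\bigr]\le\eta_n^2d_i^2\qquad\text{for all }i.
\end{equation}
Summing over $i$ and using the triangle and Markov inequalities then gives \eqref{Oracle}.

\emph{The prior in units of the noise.} Put $u_i=\mu_i/\sigma_i$, $h_i=\mu_{0,i}/\sigma_i$, $x_i=h_i+Z_i$ and $f_i(u)=\sigma_ig_i(\sigma_iu)$. Given $Y$ the $u_i$ are independent, with laws proportional to
\begin{equation}\label{Unnorm}
e^{-(u-x_i)^2/2}\bigl(\delta_0(du)+f_i(u)\,du\bigr).
\end{equation}
Let $\theta=1/\psi(\log n)$ for \eqref{Fixed} and $\theta=\exp(-\ell_n/2-\ell_n^{3/4})$ for \eqref{Moving}. In both cases $2\log(1/\theta)\sim A\ell_n$ and $m\theta\lesssim\exp(-\ell_n^{3/4})$. Moreover:
\begin{itemize}
\item[(P1)] For $i\le m$, $f_i(v)\lesssim f_i(u)$ if $1\le|u|\le n$ and $|v|\ge|u|/4$.
\item[(P2)] For $i\le m$, $f_i(u)\gtrsim\theta/|u|$ if $1\le|u|\le n$, and $f_i(u)\lesssim\theta$ if $|u|\ge1$.
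\item[(P3)] $\zeta_n:=\sum_{i\le m}\int_{|u|<1}f_i+\sum_{i>m}\int f_i\to0$.
\end{itemize}
For \eqref{Moving} these are immediate. For \eqref{Fixed} we have $s\psi'(s)/\psi(s)\le4$, so that $\psi(s+r)\le(1+r)^4\psi(s)$ for $s\ge1$ and $r\ge0$. Hence $f_i(v)/f_i(u)\le|u/v|(1+|\log|v/u||)^4$, which gives (P1). The lower bound in (P2) holds because $i^2+|\log(\sigma_i|u|)|\lesssim\log n$ in that range. Since $\frac12\log n=pi^2-\log\sigma_i$, we have $i^2+|\log\sigma_i|\gtrsim\log n$. Thus $f_i(1)\lesssim\theta$, and (P1) gives the upper bound in (P2). Finally (P3) follows by dominated convergence, because $\sum_i\int g_i<\infty$ and $\sigma_i\to0$ for each fixed $i$.

\emph{Small coordinates.} Choose $a\to\infty$ so slowly that $a\le\ell_n^{1/8}$ and $e^a\zeta_n\to0$. Call $i$ small if $|h_i|\le a$. By \eqref{Cut} every $i>m$ is small. The posterior probability that $\mu_i\ne0$ is at most
\[
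O_i=\int e^{ux_i-u^2/2}f_i(u)\,du,\qquad\text{and}\qquad\E e^{ux_i-u^2/2}=e^{uh_i}.
\]
If $\mu_0$ vanishes beyond $m$, then $\E\sum_{i>m}O_i\le\zeta_n$. By Lemma~\ref{NP}, the probability that $\mu_i\ne0$ for some $i>m$ therefore tends to zero uniformly on $B(R)$. For small $i\le m$, splitting the integral at $|u|=1$ and using (P2) gives
\begin{align*}
\E O_i1_{\Omega_n}&\le e^a\int_{|u|<1}f_i+C\theta\,\E\bigl[e^{x_i^2/2}1\{|Z_i|\le2\sqrt{\ell_n}\}\bigr]\\
&\le e^a\int_{|u|<1}f_i+C'\theta\sqrt{\ell_n}\,e^{2a\sqrt{\ell_n}+a^2/2}.
\end{align*}
The sum over these $i$ tends to zero, since $a\sqrt{\ell_n}\le\ell_n^{5/8}$. So $E_n=\Omega_n\cap\{\mu_i=0\text{ for all small }i\}$ has probability tending to one. For small $i$ we have $d_i=|\mu_{0,i}|$, and the left side of \eqref{Excess} vanishes.

\emph{Other coordinates.} Let $|h_i|>a$, so that $i\le m$, and write $x=x_i$. On $\Omega_n$ we have $|x|\le R\sqrt n+2\sqrt{\ell_n}\le n-1$. With $\xi=1+\sqrt{2\log(1/\theta)}$, we claim that on $\Omega_n$
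\begin{equation}\label{Shrink}
\Pi_n\bigl(|u_i-x|>(|x|\wedge\xi)+s\mid Y\bigr)\lesssim e^{-s^2/2},\qquad s\ge0.
\end{equation}
By (P2) and (P3), the measure \eqref{Unnorm} gives mass $\lesssim e^{-D^2/2}$ to $\{|u-x|\ge D\}$, for every $D\ge0$. Its total mass is at least $e^{-x^2/2}$. This proves \eqref{Shrink} if $|x|\le\xi$.

If $|x|>\xi$, then integration over $|u-x|\le1$ and (P1) show that the total mass is $\gtrsim f_i(x)$. By (P1) again, the part of the event in \eqref{Shrink} with $|u|\ge|x|/2$ has posterior probability $\lesssim e^{-s^2/2}$. On the remaining part $|u-x|\ge D:=(\xi+s)\vee(|x|/2)$. Since $f_i(x)\gtrsim\theta/D$, the posterior probability of that part is at most a constant times
\[
\frac{De^{-D^2/2}}\theta\le\frac{(\xi+s)e^{-(\xi+s)^2/2}}\theta=(\xi+s)e^{-(\xi-1)(1+s)}e^{-(1+s)^2/2}\le e^{-s^2/2}.
\]
This proves \eqref{Shrink}.

Consequently $W_i=(|u_i-x_i|-|x_i|\wedge\xi)_+$ satisfies $\E W_i^21_{\Omega_n}\lesssim1$, and
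\[
|u_i-h_i|\le(|h_i|\wedge\xi)+2|Z_i|+W_i.
\]
Here $|h_i|\wedge\xi\le(1+o(1))d_i/\sigma_i$, because $\xi\sim\sqrt{A\ell_n}$. As $d_i/\sigma_i\ge a\to\infty$, we obtain \eqref{Excess}.

\emph{The special cases.} In (i), $\eps_n(\mu_0)^2\le A\ell_n\sum_{i<m}\sigma_i^2+R^2/a_m^2$. The first term is negligible by \eqref{Cut}, since $a_m=e^{o(m)}$. In (ii), define the real number $k\to\infty$ by $2(b+p)k^2=\log(R^2n/(A\ell_n))$. Then
\[
d_i^2\le(R^2e^{-2bi^2})\wedge(A\ell_n\sigma_i^2)\le\varphi_n(b,A)^2e^{-2(b\wedge p)|i^2-k^2|}.
\]
At most one $i$ has $|i-k|<1/2$, and $|i^2-k^2|\ge k|i-k|$. Hence $\sum_id_i^2\le(1+o(1))\varphi_n(b,A)^2$.

\subsection{Proof of Theorem~\ref{Lower}}

\emph{Case (i).} Fix $J$ and let $r=R/a_{m+J}\sim R/a_m$. The points $re_{m+1},\ldots,re_{m+J}$ lie in the ellipsoid. The mean squared distance from any $k$ of them to any centre is at least $r^2(1-1/k)$. So a ball of radius $(1-\delta/2)r$ contains at most $2/\delta$ of them. It follows that $\E_0\Pi_n(re_{m+j}+B((1-\delta/2)r)\mid Y)\le2/(\delta J)$ for some $j\le J$. By Lemma~\ref{NP} the same bound holds under $\mu_0=re_{m+j}$, up to $o(1)$. Let $J\to\infty$.

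\emph{Preparation for (ii) and (iii).} Let $A=1$ in (ii) and $A=3$ in (iii), and suppose the assertion is false. By countable subadditivity there are $\delta,\eta\in(0,1)$, an integer $n_0$ and a bounded set $F\subset(0,\infty)$ of positive outer measure such that
\begin{equation}\label{Contra}
\E_{\mu_0}\Pi_n\bigl(\|\mu-\mu_0\|\le(1-\delta)\varphi_n(b,A)\mid Y\bigr)\ge\eta\qquad(b\in F,\ \mu_0\in G^b(R),\ n\ge n_0).
\end{equation}
For an integer $k$ and $b\in F$ put
\[
z=z_{k,b}=(1-\delta/2)Re^{-bk^2},\qquad U_{k,b}=ze_k+B\bigl((1-\delta/4)z\bigr).
\]
Say that $n$ is \emph{matched} to $(k,b)$ if $|\log(R^2n/(A\ell_n))-2(b+p)k^2|\le1/k$. Such $n$ exist for large $k$, because $\log(n/\ell_n)$ has increments at most $1/n$. For matched $n$, uniformly in $b\in F$ as $k\to\infty$,
\[
\varphi_n(b,A)\sim Re^{-bk^2}\sim\sqrt{A\ell_n}\,\sigma_k,\qquad\ell_n\sim2\log k.
\]
We claim that for large $k$, all $b\in F$ and all matched $n$,
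\begin{equation}\label{Leak}
\E_\nu\Pi_n(U_{k,b}\mid Y)\ge k^{-A(1-\delta/2)}\qquad\text{whenever }\|\nu\|\le z_{k,b}/k.
\end{equation}
Indeed, let $\mu_0=ze_k+\sum_{i\le k}\nu_ie_i$. Then $e^{bk^2}\|\mu_0\|\le R$, so $\mu_0\in G^b(R)$. The ball in \eqref{Contra} lies in $U_{k,b}$, because $(1-\delta)\varphi_n(b,A)+z/k\le(1-\delta/4)z$. The distance $h$ between $\mu_0$ and $\nu$ in Lemma~\ref{NP} satisfies
\[
h^2\le(1+k^{-2})z^2/\sigma_k^2\sim2A(1-\delta/2)^2\log k.
\]
That lemma bounds the left side of \eqref{Leak} from below by $k^{-A(1-\delta/2)^2+o(1)}$, which proves the claim.

The sets $U_{k,b}$ overlap little. If $\mu\in U_{k,b}$, then $\delta z/4\le\mu_k\le\|\mu\|\le2z$. For a given $\mu$ this allows at most $64/\delta^2$ values of $k$. For each of them it confines $bk^2$ to an interval of length $\log(8/\delta)$. Call a family of pairs $(k,b)$ \emph{separated} if the values of $b$ paired with the same $k$ are at least $k^{-2}$ apart. For every separated family and every probability measure $Q$,
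\begin{equation}\label{Overlap}
\sum_{(k,b)}Q(U_{k,b})\le64\delta^{-2}\bigl(1+\log(8/\delta)\bigr).
\end{equation}

\emph{Case (ii).} The closure $\bar F$ has positive measure. For a large integer $k_0$, consider the sets $2k^2(\bar F+p)$ with $k_0<k\le2k_0$. Their measures add up to $\gtrsim k_0^3$, and they lie in an interval $[2pk_0^2,Ck_0^2]$. Hence some point $x$ belongs to $\gtrsim k_0$ of them. For each such $k$ choose $b_k\in F$ with $|2k^2(b_k+p)-x|\le1/(4k_0)$. Choose $n$ with $|\log(R^2n/\ell_n)-x|\le1/(4k_0)$. This one $n$ is matched to all the pairs $(k,b_k)$. For $Q=\E_0\Pi_n(\cdot\mid Y)$, the bound \eqref{Leak} makes the sum in \eqref{Overlap} $\gtrsim k_0^{\delta/2}$. This is impossible for large $k_0$.

\emph{Case (iii).} We show that a posterior at sample size $n$ must already charge the sets $U_{k,b}$ that are needed at later sample sizes. Choose $\omega>0$ so small that
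\[
\frac{(b_1+\omega)(1+\omega)^2(1+8\omega)}{2(b_1+p)}\le\frac12-2\omega\qquad\text{for all }b_1\in[0,\sup F].
\]
After passing to a subset of positive outer measure, we may assume $F\subset[b_1,b_1+\omega]$ for one such $b_1$. Let $n$ be a large power of $2$, put $r_n=n^{-1/2+\omega}$, and define $k_0$ by $2(b_1+p)k_0^2=(1+8\omega)\log n$. Pair each integer $k\in(k_0,(1+\omega)k_0]$ with all points of a maximal $k^{-2}$-separated subset of $F$. As $F$ has positive outer measure, this separated family has $\gtrsim k_0^3$ members. For each member and each sample size $n'$ matched to it,
\begin{equation}\label{Range}
n'\ge n^{1+8\omega},\qquad r_n\le z_{k,b}/k.
\end{equation}

Under $\p_0$ the event $\{\sqrt n|Y_i|\le3i\text{ for all }i\}$ has probability more than $1/2$. By \eqref{AtZero} it contains a point $y$ at which the posterior $Q=\Pi_n(\cdot\mid y)$ satisfies $Q(B(r_n))\ge1/2$ and is given by Bayes' formula:
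\[
f:=\frac{dQ}{d\Pi}=\frac{e^\Lambda}{D},\qquad\Lambda(\mu)=n\sum_i\kappa_iy_i\mu_i-\frac n2\|K\mu\|^2,\qquad D=\int e^\Lambda\,d\Pi.
\]
Let $|\mu|_*=\sum_ii\kappa_i|\mu_i|$, so that $\|K\mu\|\le|\mu|_*\lesssim\|\mu\|$. Then
\begin{equation}\label{Lip}
|\Lambda(\mu)-\Lambda(\nu)|\le3\sqrt n\,|\mu-\nu|_*+n|\mu-\nu|_*\bigl(\|\nu\|+|\mu-\nu|_*\bigr).
\end{equation}
In particular $|\Lambda|\le Cn^{2\omega}$ on $B(2r_n)\supset B(r_{n/2})$. Therefore
\[
e^{Cn^{2\omega}}\Pi(B(r_n))\ge D/2\ge\tfrac12e^{-Cn^{2\omega}}\Pi(B(r_{n/2})).
\]
This holds for all large powers of $2$, and the first inequality shows that $\Pi(B(r_n))>0$. Iteration gives $\Pi(B(r_n))\ge e^{-C'n^{2\omega}}$. The second inequality then bounds $D$ from below, and
\begin{equation}\label{Dens}
f\le e^{C''n^{2\omega}}\qquad\text{on }B(r_n).
\end{equation}

Fix a pair $(k,b)$ in the family and a matched $n'$. Draw $\nu$ from $\Pi$, then data $Y'$ from $\p_\nu$ at sample size $n'$, and then $\mu$ from $\Pi_{n'}(\cdot\mid Y')$. Because the prior at sample size $n'$ is the same $\Pi$, the pairs $(\mu,Y')$ and $(\nu,Y')$ have the same law. Let $E=\{\nu\in B(r_n),\ \mu\in U_{k,b}\}$. By \eqref{Leak} and \eqref{Range},
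\[
\E f(\nu)1_E\ge k^{-3+3\delta/2}Q(B(r_n))\ge\tfrac12k^{-3+3\delta/2}.
\]
Let $J=\lfloor\log n\rfloor$. Outside an event of probability at most $2Je^{-n^{4\omega}/2}$, both $|Y_i'-\kappa_i\nu_i|$ and $|Y_i'-\kappa_i\mu_i|$ are at most $n^{2\omega}/\sqrt{n'}\le n^{-1/2-2\omega}$, for all $i\le J$. If $E$ also occurs, then $\|\mu-\nu\|\le2R+1$, and so
\[
|\mu-\nu|_*\le2J^2n^{-1/2-2\omega}+(2R+1)\sum_{i>J}i\kappa_i\le n^{-1/2-3\omega/2}.
\]
In that case \eqref{Lip} gives $f(\nu)\le2f(\mu)$. Since $\mu$ has law $\Pi$, we conclude with \eqref{Dens} that
\[
\tfrac12k^{-3+3\delta/2}\le2Q(U_{k,b})+2J\exp\bigl(C''n^{2\omega}-n^{4\omega}/2\bigr).
\]
The last term is negligible, as $k\asymp\sqrt{\log n}$. The measure $Q$ is the same for all pairs, so the sum in \eqref{Overlap} is $\gtrsim k_0^{3\delta/2}$. This is impossible for large $n$.

\subsection{Proof of Theorem~\ref{Cover}}

We work on $\Omega_n$. All estimates are uniform on this event and in $\mu_0\in B(R)$, and we use Lemma~\ref{Weights} freely.

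\emph{The estimated scale.} Write $c_i=c_i(t)$ and
\[
D(t)=\sum_ic_i,\qquad S(t)=1+\sum_i\frac{c_i^2\mu_{0,i}^2}{w_i},\qquad V(t)=\sum_ic_i(1-c_i)Z_i^2.
\]
Since $c_i\le t/\sigma_i^2$, the series for $\cM$ may be differentiated termwise. This gives
\[
t\cM'(t)+D(t)=\frac1t+\sum_ic_i(1-c_i)\Bigl(\frac{\mu_{0,i}}{\sigma_i}+Z_i\Bigr)^2.
\]
As $c_i(1-c_i)/\sigma_i^2=c_i^2/(tw_i)$, the triangle inequality in $\ell^2$ yields
\begin{equation}\label{Score}
\Bigl|\sqrt{t\cM'(t)+D(t)}-\sqrt{S(t)/t}\Bigr|\le\sqrt{V(t)}.
\end{equation}
From $1-c_i\le\sigma_i^2/(tw_i)$, $c_i/w_i\le t/\sigma_i^2$ and \eqref{Cut} we obtain
\begin{equation}\label{Sharp}
\sum_{i<m}(1-c_i)+\sum_{i>m}\frac{c_i}{w_i}\le e^{-pm}\qquad\text{for }m^{-2}\le t\le e^{\sqrt m}.
\end{equation}
In particular $D(t)=m+O(1)$ in this range.

Let $k$ be the number of $i$ with $c_i\ge1/2$. The odds $c_i/(1-c_i)$ decrease by a factor at least $e^{2p}$ at each step, so $c_i(1-c_i)\lesssim e^{-2p|i-k|}$. For all $t\ge m^{-2}$ we have $k\ge m-1$, and hence $V(t)\lesssim\log k$, while $D(t)\ge k/2$. Thus $V(t)/D(t)\to0$ uniformly in $t\ge m^{-2}$.

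For $t\le m^{-2}$ we have $t\cM'(t)\ge m^2-D(m^{-2})>0$. For $t\ge1/w_m$ we have $c_i^2/(tw_i)\le1/(tw_i+\sigma_i^2)\le1$ for every $i$. Then $S(t)/t\le1+R^2$, and $\cM'(t)<0$ by \eqref{Score}. So a maximizer exists, $\hat t\in[m^{-2},1/w_m]$ and $\cM'(\hat t)=0$. Both $\hat t$ and $\tilde t$ lie in the range of \eqref{Sharp}. Now \eqref{Score} gives $m\hat t\sim S(\hat t)$. With $\hat c=c_m(\hat t)$ this reads
\begin{equation}\label{Scale}
m\hat tw_m\sim\cH^2:=\frac{w_m}{w_{m-1}}\cH_{m-1}^2+\hat c^2\mu_{0,m}^2,\qquad(1-o(1))\cH_{m-1}\le\cH\le\cH_m.
\end{equation}

\emph{The radius.} Let $\tilde c_i=c_i(\tilde t)$ and $v^2=\tilde t\sum_{i>m}w_i$. By \eqref{Scale}, $v\sim\Gamma_n\cH$, and $v\ge e^{-O(\log^2m)}$. The posterior variances are $s_{i,n}=\tilde c_i\sigma_i^2=(1-\tilde c_i)\tilde tw_i$. Those with $i<m$ have sum at most $e^{-pm}$. Those with $i\ge m$ are each at most $\tilde tw_m\lesssim v^2\log m/m$. Together with \eqref{Sharp} this shows that $\sum_is_{i,n}\sim v^2$ and $\max_is_{i,n}=o(v^2)$. Under the posterior, $\|\mu-\hat\mu\|^2$ thus has mean $\sim v^2$ and variance $2\sum_is_{i,n}^2=o(v^4)$. By Chebyshev's inequality,
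\begin{equation}\label{Radius}
r_{n,\gamma}\sim v\sim\Gamma_n\cH.
\end{equation}

\emph{The centre.} Write $\hat\mu-\mu_0=\Delta-\mu_0^\perp$, where $\mu_0^\perp=(1-\tilde c_m)\mu_{0,m}e_m+\sum_{i>m}\mu_{0,i}e_i$. Then
\[
|\Delta_i|\le\frac{R\sigma_i^2}{\tilde tw_m}+\sigma_i|Z_i|\quad(i<m),\qquad|\Delta_i|\le\frac{R\tilde t}{\sigma_i^2}+\frac{\tilde t|Z_i|}{\sigma_i}\quad(i>m),
\]
and $\Delta_m=\tilde c_m\sigma_mZ_m$. Using \eqref{Cut} we find, for every fixed $r$,
\begin{equation}\label{Delta}
\sum_{i\ne m}i^r|\Delta_i|\le e^{-pm/2},\qquad\Delta_m^2\le6\tilde tw_m\log m.
\end{equation}
Hence $\|\Delta\|=o(v)$, and
\begin{equation}\label{Error}
\|\hat\mu-\mu_0\|=\|\mu_0^\perp\|+o(v),\qquad\cT_m\le\|\mu_0^\perp\|\le\cT_{m-1}.
\end{equation}
Assertions (ii) and (iii) follow from \eqref{Scale}, \eqref{Radius} and \eqref{Error}.

\emph{Contraction.} Under the posterior, $\langle\mu-\hat\mu,\hat\mu-\mu_0\rangle$ has mean zero and variance $o(v^2)\|\hat\mu-\mu_0\|^2$. So $\|\mu-\mu_0\|^2/(\|\mu_0^\perp\|^2+\Gamma_n^2\cH^2)\to1$ in posterior probability. Since $\tilde c_m\ge\hat c$ and $(1-\hat c)^2+\hat c^2\le1$, we have $\|\mu_0^\perp\|^2+\cH^2\le\cT_m^2+\cH_m^2$. This gives contraction within radius $\eps_n$, and also $\|\hat\mu-\mu_0\|+r_{n,\gamma}\le(\sqrt2+o(1))\eps_n$.

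Finally, choose $i_0$ with $\beta<1/2+\alpha(i_0)$. Then $w_m/w_i\le(i/m)^{2\beta}$ for $i_0\le i\le m$, and $w_m=o(m^{-2\beta})$. Hence $\cH_m^2+\cT_m^2\le(R^2+o(1))m^{-2\beta}$ on $S^\beta(R)$.

\subsection{Proof of Corollary~\ref{Auto}}

The function $\alpha$ in \eqref{Choice} is nondecreasing and unbounded, and $1\vee\Gamma_n\le\tau_n\le\sqrt{M_n}$. The statements on size therefore follow from Theorem~\ref{Cover}(i).

For $\mu_0$ in a polished tail class and $j=\lfloor(m-1)/\rho\rfloor$,
\begin{equation}\label{PT}
\frac{\cT_{m-1}^2}{L_0}\le\sum_{i=j}^{m-1}\mu_{0,i}^2\le\frac{w_j}{w_{m-1}}\cH_{m-1}^2\le(2\rho)^{1+2\alpha(m)}\cH_{m-1}^2.
\end{equation}
Since $\alpha(2m)\le1+\sqrt{\log\tau_n}$ and $\tau_n\to\infty$,
\begin{equation}\label{Slow}
(2\rho)^{1+2\alpha(m)}\alpha(2m)=o(\tau_n^2).
\end{equation}
Thus $\cT_{m-1}=o(\Gamma_n\cH_{m-1})$ uniformly, and Theorem~\ref{Cover}(ii) applies.

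\subsection{Proof of Theorem~\ref{Converse}}

\emph{Case (i).} Fix $D>0$. Let $\nu_i=cm^{-\beta/2}i^{-(1+\beta)/2}1\{i\le m\}$, with $c>0$ so small that $\nu\in S^\beta(R)$ for all $n$. Put $\mu=\nu+Dm^{-\beta}e_{m+1}$. For $j\le m/2$, both $\sum_{i\ge j}\mu_i^2$ and $\sum_{i=j}^{2j}\mu_i^2$ are of order $(mj)^{-\beta}$. For $j>m/2$ the two sums are equal. So $\mu$ lies in a bounded polished tail class that does not depend on $n$. Lemma~\ref{Two} gives $\eps_n\ge Dm^{-\beta}$ for large $n$, and $D$ was arbitrary.

Next fix $\rho\ge2$ and let $k=\lceil(m+1)/\rho\rceil$. Take $\nu_i=ce^{-2bi^2}1\{i\le k\}$, with $c>0$ so small that $\nu\in G^b(R)$ for all $n$, and put $\mu=\nu+\nu_ke_{m+1}$. For $j\le k$ we have $\sum_{i\ge j}\mu_i^2\lesssim\mu_j^2$, and for $j>k$ we have $\rho j\ge m+1$. Again $\mu$ lies in a fixed bounded polished tail class. Hence $\eps_n\ge\nu_k=n^{-b/(p\rho^2)+o(1)}$, and $\rho$ was arbitrary.

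\emph{Case (ii).} Assume (a). Apply Lemma~\ref{Two} to $\mu_0\in\Theta$ and $\nu=\sum_{i\le m}\mu_{0,i}e_i$. Since $w_i=i^{-2\beta}$, this gives
\[
\cT_m\le M(1+\|\nu\|_\beta)(\log n)^{-\beta/2}\lesssim\cH_m
\]
uniformly on $\Theta$. Every large integer $k$ equals $m_n$ for some $n$. For the finitely many other $k$ we have $\cT_k/\cH_k\le R/\sqrt{w_k}$. This proves (b).

As $\Gamma_n\gtrsim\tau$, Theorem~\ref{Cover}(ii) shows that (b) implies (c). Finally $\cH_m^2+\cT_m^2\le m^{-2\beta}(1+\|\mu_0\|_\beta^2)$. By Theorem~\ref{Cover}(i) the credible ball therefore has the size required in (a), so (c) implies (a).

\subsection{Proof of Theorem~\ref{LinRate}}

By \eqref{Excess}, $\E\sum_i|l_i|(|\mu_i-\mu_{0,i}|-d_i)_+1_{E_n}\le\eta_n\sum_i|l_i|d_i$. Markov's inequality gives the first assertion. On $S^\beta(R)$, the Cauchy--Schwarz inequality and \eqref{Cut} give
\[
\sum_i|l_i|d_i\le e^{-pm/2}+R\Bigl(\sum_{i\ge m}l_i^2i^{-2\beta}\Bigr)^{1/2}\sim\eps_n,
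\]
because by \eqref{Rep} the term $i=m$ is a fraction $O(1/m)$ of the last sum.

For the lower bound let $\nu_i=R^2\eps_n^{-1}l_ii^{-2\beta}1\{i>m\}$. Then $\|\nu\|_\beta=R$ and $L(\pm\nu)=\pm\eps_n$. By Lemma~\ref{NP} the laws $\p_\nu$ and $\p_{-\nu}$ merge in total variation. So a procedure cannot concentrate on disjoint intervals under the two.

\subsection{Proof of Theorem~\ref{LinCover}}

The proof of Theorem~\ref{Cover} applies with the multiplier $\sqrt m\,\tau_n\le\log n$, and we work on $\Omega_n$. By \eqref{Scale}, $\tilde tw_m\sim\tau_n^2\cH^2$. From \eqref{Rep}, Lemma~\ref{Weights} and $\alpha(m)\to\infty$,
\[
\frac{m^{-2q}w_m}{\alpha(2m)}\lesssim\sum_{i>m}l_i^2w_i\le\sum_{i\ge m}l_i^2w_i\lesssim m^{-2q}w_m.
\]
In $s_n^2=\sum_il_i^2s_{i,n}$ the terms $i<m$ are negligible by \eqref{Cut}. Using \eqref{Sharp} for the others, we get
\[
\frac{\tau_nm^{-q}\cH}{\sqrt{\alpha(2m)}}\lesssim s_n\lesssim\tau_nm^{-q}\cH.
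\]
Since $\cH\le\cH_m\lesssim m^{-\beta}$ on $S^\beta(R)$, this proves (i).

By \eqref{Delta}, $|L\Delta|\lesssim e^{-pm/2}+\tau_nm^{-q}\cH\sqrt{\log m/m}=o(s_n)$. Let $j$ be as in \eqref{PT}. Under the assumption of (ii),
\[
|L\mu_0^\perp|^2\lesssim m^{-2q-2r}\sum_{i\ge m}i^{2r}\mu_{0,i}^2\le L_0m^{-2q}\sum_{i=j}^{m-1}\mu_{0,i}^2.
\]
The last two inequalities in \eqref{PT} hold for any sequence. With \eqref{Slow} they show that the right side is $o(s_n^2)$. Hence $L\hat\mu-L\mu_0=o(s_n)$, which proves (ii).

\section{Appendix}

\begin{lemma}\label{NP}
Let $\mu,\nu\in\ell^2$ and $h^2=\sum_i(\mu_i-\nu_i)^2/\sigma_i^2$, and let $\Phi$ be the standard normal distribution function. Every statistic $0\le\chi\le1$ satisfies
\[
\E_\nu\chi\ge\Phi\bigl(\Phi^{-1}(\E_\mu\chi)-h\bigr),\qquad|\E_\mu\chi-\E_\nu\chi|\le h.
\]
If $\mu,\nu\in B(R)$ agree in their first $m$ coordinates, then $h\le2R/\sigma_{m+1}\to0$.
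\end{lemma}

\begin{proof}
The log likelihood ratio $\log(d\p_\mu/d\p_\nu)$ is $N(h^2/2,h^2)$ under $\p_\mu$ and $N(-h^2/2,h^2)$ under $\p_\nu$. The first bound is then the Neyman--Pearson lemma. The second follows by symmetry and $\Phi'\le1$, and the last statement by \eqref{Cut}.
\end{proof}

The next lemma is the standard two-point argument for confidence sets \citep[cf.][]{Low}.

\begin{lemma}\label{Two}
Let $\Theta$ and $\Theta'$ be bounded. Suppose $C_n$ is honest on $\Theta$ and has size $\eps_n(\cdot)$ over $\Theta'$. For all large $n$, any $\mu\in\Theta$ and $\nu\in\Theta'$ that agree in their first $m$ coordinates satisfy $\|\mu-\nu\|\le\eps_n(\nu)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{NP}, $\p_\nu(\mu\in C_n)$ is bounded away from zero, uniformly over such pairs. The event $C_n\subset\nu+B(\eps_n(\nu))$ has $\p_\nu$-probability tending to one, uniformly. So the two events intersect.
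\end{proof}

\begin{lemma}\label{Weights}
For $j\le i$ we have $(j/i)^{1+2\alpha(i)}\le w_i/w_j\le(j/i)^{1+2\alpha(j)}$. Moreover $w_m\sim w_{m-1}$, $\log(1/w_m)=O(\log^2m)$, and $w_i\ge w_m/e$ for $m\le i\le m+m/(1+2\alpha(2m))$. Finally,
\[
\frac{mw_m}{\alpha(2m)}\lesssim\sum_{i>m}w_i\le\frac{mw_m}{2\alpha(m)}.
\]
\end{lemma}

\begin{proof}
The first statement holds because $\alpha$ is nondecreasing. The next three follow from it, using $\alpha(x)=O(\log x)$ and $\log(1+x)\le x$. The last of them gives the lower bound for the sum. The upper bound follows by comparison with $w_m\int_m^\infty(m/x)^{1+2\alpha(m)}\,dx$.
\end{proof}

\end{document}
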